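\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Sharp stability for the 2D Boussinesq equations]{Asymptotic stability of the 2D Boussinesq equations without thermal conduction: general stratifications and sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

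\begin{document}

\begin{abstract}
We study the viscous Boussinesq equations without thermal conduction in $\R\times(0,1)$, near an arbitrary strictly stable rest state, with slip or no-slip walls. Perturbations of the temperature and velocity that are small in $W^{s,1}\times H^1$, $s>3$, decay in $L^2$ and $L^\infty$ at the optimal rates, and the temperature gradient converges uniformly at an algebraic rate. The boundary conditions imposed on the initial temperature are necessary, and the result is false for $s\le 3$.
\end{abstract}

\maketitle

\section{Introduction}
A two-dimensional viscous fluid that is driven by buoyancy and does not conduct heat is described by the Boussinesq system
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\p_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla p=\vartheta\be,\qquad \nabla\cdot\bu=0,\\
&\p_t\vartheta+\bu\cdot\nabla\vartheta=0,
\end{aligned}
\right.
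\end{equation}
for the velocity $\bu=(u_1,u_2)$, the pressure $p$ and the temperature $\vartheta$. Here $\nu>0$ and $\be=(0,1)$.

Global regularity for \eqref{B} goes back to \cite{Ch,HL}, and decay of the velocity in bounded domains was shown in \cite{DWZZ}. Much of the quantitative stability theory concerns horizontally periodic channels. Jang and Kim \cite{JK} treat the linear profile with slip walls, under high order compatibility conditions. Dalibard, Guillod and Leblond \cite{DGL} study the model without inertia and find boundary layers of width $t^{-1/4}$. Park \cite{Pa} proves stability of general strictly monotone profiles with no-slip walls, for perturbations in $H^4\cap H^2_0$. For inhomogeneous fluids in a three-dimensional no-slip slab, decay is obtained in \cite{DLS} for regular compatible data, and Jiang and Zheng \cite{JZ} prove $L^2$ convergence, without a rate, under much weaker assumptions.

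In the infinite strip $\Omega=\R\times(0,1)$ long waves decay so slowly that $\|\nabla\bu\|_{L^\infty}$ is in general not integrable in time, however smooth the data are. Dong and Sun \cite{DS} proved that the profile $\vartheta=y$ is nevertheless asymptotically stable, with the decay rates of the linearized problem. They use slip walls. They require the perturbations of the temperature and the vorticity to be small in $H^{m+1}\cap W^{8,1}$ and $H^m\cap W^{5,1}$ with $m>32$, and their even normal derivatives to vanish on the walls. They leave open three problems: no-slip walls, spaces of lower regularity, and general increasing profiles. We solve the three together and determine the regularity threshold in the scale $W^{s,1}$.

Fix a profile
\begin{equation}\label{profile}
\bar\vartheta\in C^4([0,1]),\qquad n(y):=\bar\vartheta'(y)>0\ \text{ on }[0,1].
\end{equation}
After a change of the pressure, $\bu$ and $\theta=\vartheta-\bar\vartheta$ solve
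\begin{equation}\label{P}
\left\{
\begin{aligned}
&\p_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla p=\theta\be,\qquad\nabla\cdot\bu=0,\\
&\p_t\theta+\bu\cdot\nabla\theta=-nu_2,\qquad (\bu,\theta)|_{t=0}=(\bu_0,\theta_0).
\end{aligned}
\right.
\end{equation}
Let $\omega=\p_1u_2-\p_2u_1$. On $\p\Omega$ we impose one of the conditions
\[
{\rm (S)}\quad u_2=\omega=0,\qquad\qquad {\rm (D)}\quad \bu=0 .
\]
We write $H^1_\sigma$ for the divergence free fields in $H^1$ with $u_2|_{\p\Omega}=0$ in case (S) and $\bu|_{\p\Omega}=0$ in case (D). Solutions are understood in the class of Proposition \ref{wp}. Our main result is the following.

\begin{Theorem}\label{main}
Assume \eqref{profile} and either {\rm(S)} or {\rm(D)}. Let $s>3$ be real and $\sigma=\frac18\min\{s-3,\frac12\}$. Let $\bu_0\in H^1_\sigma$ and $\theta_0\in W^{s,1}$, with
\begin{equation}\label{bc}
\theta_0|_{\p\Omega}=0\ \text{ in case {\rm(S)}},\qquad \theta_0|_{\p\Omega}=\p_2\theta_0|_{\p\Omega}=0\ \text{ in case {\rm(D)}}.
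\end{equation}
There are $\epsilon_0,C>0$, depending only on $\nu$, $\bar\vartheta$ and $s$, such that if
\begin{equation}\label{small}
\F_0:=\|\theta_0\|_{W^{s,1}}+\|\bu_0\|_{H^1}\le\epsilon_0,
\end{equation}
then the unique global solution of \eqref{P} satisfies, for all $t\ge1$,
\begin{gather*}
t^{\frac14}\|\theta(t)\|_{L^2}+t^{\frac34}\|\bu(t)\|_{H^1}+t^{\frac54}\|u_2(t)\|_{L^2}\le C\F_0,\\
t^{\frac12}\|\theta(t)\|_{L^\infty}+t\|\bu(t)\|_{W^{1,\infty}}+t^{\sigma}\|\nabla\theta(t)\|_{L^\infty}\le C\F_0 .
\end{gather*}
\end{Theorem}

The range of $s$, the conditions \eqref{bc} and the first five rates cannot be improved.

\begin{Theorem}\label{sharp}
Assume \eqref{profile} and either {\rm(S)} or {\rm(D)}.
\begin{enumerate}
\item[(i)] For $0\le s<3$ there are $\theta_0\in C_c^\infty(\Omega)$, arbitrarily small in $W^{s,1}$, such that $\|\p_2\theta(t)\|_{L^\infty}\ge\min n$ for all $t\ge 0$ and all $\bu_0\in H^1_\sigma$. For $s=3$, the statement of Theorem \ref{main} is false for every choice of $\epsilon_0,C,\sigma>0$.
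\item[(ii)] If $\theta_0\in W^{s,1}$, $s>3$, violates \eqref{bc}, then $\inf_{t\ge0}\|\theta(t)\|_{W^{1,\infty}}>0$.
\item[(iii)] If $\int_\Omega\theta_0\ne0$ in Theorem \ref{main}, then $t^{1/4}\|\theta\|_{L^2}$ and $t^{1/2}\|\theta\|_{L^\infty}$ have positive lower limits as $t\to\infty$, and none of $t^{3/4}\|\bu\|_{L^2}$, $t\|\bu\|_{L^\infty}$, $t^{5/4}\|u_2\|_{L^2}$ tends to zero.
\end{enumerate}
\end{Theorem}

In the setting of \cite{DS}, the rates for higher derivatives need no further smallness.

\begin{Theorem}\label{high}
Let $\bar\vartheta=y$, assume {\rm(S)}, and let the hypotheses of Theorem \ref{main} hold with a sufficiently small $\epsilon_0=\epsilon_0(\nu,s)$. Suppose that $\theta_0\in H^8\cap W^{6,1}$, $\omega_0\in H^7$, and $\p_2^j\theta_0=\p_2^j\omega_0=0$ on $\p\Omega$ for $j=0,2,4,6$. Then, for $t\ge1$ and with constants depending on these norms,
\begin{gather*}
\|\theta\|_{H^4}\ls t^{-\frac14},\qquad \|\omega\|_{H^4}+\|\p_1\theta\|_{H^2}\ls t^{-\frac34},\qquad \|\p_1\omega\|_{H^2}+\|\p_1^2\theta\|_{L^2}\ls t^{-\frac54},\\
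\|\theta\|_{W^{1,\infty}}\ls t^{-\frac12},\qquad \|\p_1\theta\|_{L^\infty}+\|\omega\|_{L^\infty}\ls t^{-1}.
\end{gather*}
\end{Theorem}

\begin{Remark}
Theorem \ref{high} contains \cite[Theorem 1.1]{DS}. In the $L^2$ scale, the temperatures allowed in Theorem \ref{main} have only slightly more than two derivatives. Neither $\p_2^2\theta_0$ nor $\bar\vartheta''$ has to vanish on the walls, and $\bu_0$ need not be integrable. We do not claim that the value of $\sigma$, or the space $H^8$ in Theorem \ref{high}, is optimal.
\end{Remark}

Our main unknown is the horizontal primitive $H$ of the vertical displacement of the isotherms. It solves a Hamilton--Jacobi equation whose Hamiltonian is the stream function, and the condition $s>3$ places it in a H\"older space $C^{2,\gamma}$. Up to remainders, $H$ also solves a degenerate horizontal heat equation with a drift. The drift is not a perturbation, and we remove it by writing Duhamel's formula in a moving frame chosen separately for each point. The H\"older norm of $H$ is allowed to grow at exactly the rate produced by a boundary layer of width $t^{-1/4}$. Bounds that record the distance to the walls then give $\|\nabla\bu\|_{L^\infty}\ls t^{-1}$ without a logarithmic loss.

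Several ingredients come from earlier work. Level set coordinates were used for the porous medium equation in \cite{BJPW,BCSW}. The comparison of $\bu$ with a stationary Stokes flow appears in \cite{Pa}. The combination of a slowly growing high norm with a $t^{-1}$ Lipschitz bound is taken from \cite{DS}. Frames that follow the drift are standard for drift-diffusion equations \cite{CV}. The example for $s<3$ is a variant of those in \cite{KY,Pa}.

{\bf Notation.}
We write $\bx=(x,y)$, $d=d(y)=\min\{y,1-y\}$, $\jp{t}=\max\{1,t\}$, $D_t=\p_t+\bu\cdot\nabla$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. For noninteger $s$, $W^{s,1}=B^s_{1,1}$. The spaces $C^{k,\gamma}$ consist of bounded functions on $\overline\Omega$. The horizontal H\"older norm is
\[
|f|_\gamma=\|f\|_\infty+\sup_{x\ne x',\,y}\frac{|f(x,y)-f(x',y)|}{|x-x'|^\gamma}.
\]
We set $\iota=1$ in case (S) and $\iota=0$ in case (D). Unless stated otherwise, the constants $c$, $C$ and those implied by $\ls$ depend only on $\nu,\bar\vartheta,s$.

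\section{Preliminaries}
Let $\V=H^2\cap H^1_0$ in case (S) and $\V=H^2_0$ in case (D). On $\V$ we have $\|f\|_{H^2}\sim\|\Delta f\|_2$. Every $\bu\in H^1_\sigma$ has the form $\bu=\nabla^\perp\psi=(\p_2\psi,-\p_1\psi)$ with $\psi\in\V$, so $\|\bu\|_2\ls\|\nabla\bu\|_2$. Let $\mathbb P$ be the orthogonal projection onto $L^2_\sigma=\nabla^\perp H^1_0$, and let $S$ be the Stokes operator, defined by the form $\|\nabla\bu\|_2^2$ on $H^1_\sigma$. If $f$ vanishes on both walls, then $\|f\|_{W^{2,\infty}}\ls\|\nabla^2f\|_\infty$. We also use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|\nabla f\|_4^2\ls\|f\|_\infty\|f\|_{H^2},\quad
\|f\|_\infty^2\ls\|f\|_2\|f\|_{W^{1,\infty}},\quad
\|\nabla f\|_\infty^2\ls\|f\|_\infty\|f\|_{W^{2,\infty}} .
\end{equation}

In place of sine series we use the operator
\[
B=\nu n^{-1}\Delta^2,
\]
which is self-adjoint in $L^2(n\dd\bx)$ with form $\nu\|\Delta f\|_2^2$ on $\V$. Its domain consists of the $f\in H^4$ such that, on $\p\Omega$,
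\begin{equation}\label{bcB}
f=\p_2^2f=0\ \text{ in case (S)},\qquad f=\p_2f=0\ \text{ in case (D)},
\end{equation}
and $\|f\|_{H^4}\sim\|Bf\|_2$ there. Choose $c_0>0$ with $B\ge c_0$ and put $\Lambda=(B/c_0)^{1/4}$. This operator commutes with $D_1=-i\p_1$. Since $\|\p_1^2f\|_2\le\|\Delta f\|_2$ on $\V$, the joint spectrum of $(D_1,\Lambda)$ lies in $\{(\xi,\kappa):\kappa\ge1,\ |\xi|\ls\kappa\}$. All kernels below are taken with respect to $n(y')\dd\bx'$.

\begin{Lemma}\label{kernel}
Let $m(\xi,\kappa)$ be a Schwartz function supported in $\{\frac14\le\kappa\le4\}$, and let $K\ge1$, $0<N\ls K$. The kernel $k(\bx,\bx')$ of $m(D_1/N,\Lambda/K)$ satisfies \eqref{bcB} in each variable. For $0\le j\le3$ and every $l$,
\begin{equation}\label{kb}
|\nabla_{\bx}^jk|+|\nabla_{\bx'}^jk|\le C_l(m)\,K^j\,\frac{NK}{(1+N|x-x'|+K|y-y'|)^{l}},
\end{equation}
where $C_l(m)$ is bounded by a Schwartz seminorm of $m$.
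\end{Lemma}
{\bf Proof.}
We use exponential weights as in \cite{Da1} and the Helffer--Sj\"ostrand formula \cite{Da2}. Suppose first that $m$ depends only on $\kappa$. Dilate $\Omega$ by the factor $K$, so that $K^{-4}B$ becomes $B_K=\nu n(y/K)^{-1}\Delta^2$ on a strip of width $K\ge1$. The following bounds are uniform in $K$.

For nonreal $z$ in a bounded set, $(B_K-z)^{-1}$ maps $\V^*$ to $\V$ with norm $\ls|{\rm Im}\,z|^{-1}$, where $\V$ carries the $H^2$ norm. Let $\varphi$ be smooth and bounded, with $|\nabla\varphi|+|\nabla^2\varphi|\le1$, and let $0<a\le1$. Multiplication by $e^{a\varphi}$ preserves $\V$, and conjugation by it changes the form of $B_K$ by $O(a)$ on $\V\times\V$. The conjugated resolvent therefore obeys the same bound when $a=c|{\rm Im}\,z|$. Since $H^2\subset L^\infty$, the resolvent kernel is bounded by
\[
C|{\rm Im}\,z|^{-1}e^{-c|{\rm Im}\,z||\bx-\bx'|}.
\]
For $f\in C_c^\infty(\R)$ we have $f(B_K)=\pi^{-1}\int_{\mathbb C}\bar\p\tilde f(z)(B_K-z)^{-1}$, where $\tilde f$ has compact support and $|\bar\p\tilde f|\ls|{\rm Im}\,z|^{l+1}$. Hence the kernel of $f(B_K)$ is $O((1+|\bx-\bx'|)^{-l})$. The same holds for $B_Kf(B_K)$. Local $W^{4,4}$ estimates for $\Delta^2$ with the conditions \eqref{bcB} extend the bound to three derivatives in $\bx$, and by symmetry in $\bx'$. Scaling back gives \eqref{kb} with $N=K$.

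In general, write $m(\xi,\kappa)=\int e^{-ia\xi}\check m(a,\kappa)\dd a$. The operator $e^{-iaD_1/N}$ is the translation by $a/N$. Apply the first part to $\check m(a,\cdot)$, which decays rapidly in $a$, and integrate using $N\ls K$.
\hfill$\square$

Fix a smooth $\beta$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}r)=1$ for $r>0$. From now on $K\in\{1,2,4,\dots\}$, $N\in2^{\mathbb Z}$, and
\[
P_K=\beta(\Lambda/K),\qquad Q_N=\beta(|D_1|/N).
\]
Then $Q_NP_K=0$ unless $N\ls K$. These operators act on bounded functions through their kernels.

Lemma \ref{kernel}, applied with slightly enlarged cutoffs, gives Bernstein inequalities in $L^\infty$. On the range of $P_K$, the operators $\nabla^j$ ($j\le3$) and $B^{-1}$ cost the factors $K^j$ and $K^{-4}$. On the range of $Q_N$, the operator $\p_1$ costs $N$. Since
\begin{equation}\label{weight}
(1+Kd(y'))^{-1}\le(1+K|y-y'|)(1+Kd(y))^{-1},
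\end{equation}
kernels satisfying \eqref{kb} also preserve, up to these factors, pointwise bounds of the form $a+a'(1+Kd)^{-1}$. As in the usual Littlewood--Paley theory, it follows that for $f\in L^2$ and $0<\gamma<1$,
\begin{gather}
\|Q_NP_Kf\|_\infty\ls(NK)^{\frac12}\|f\|_2,\qquad\|P_Kf\|_\infty\ls K\|f\|_2,\label{bern}\\
\|f\|_{C^{2,\gamma}}\ls\sup_KK^{2+\gamma}\|P_Kf\|_\infty,\qquad
|f|_\gamma\sim\|f\|_\infty+\sup_NN^\gamma\|Q_Nf\|_\infty.\label{LP}
\end{gather}
The converse of the first inequality in \eqref{LP} holds up to a boundary term.

\begin{Lemma}\label{block}
Let $0<\gamma<1$, let $f\in C^{2,\gamma}$ satisfy the conditions \eqref{bc}, and put $b=\p_2^2f|_{\p\Omega}$. Then
\[
K^2|P_Kf(\bx)|\ls K^{-\gamma}\|f\|_{C^{2,\gamma}}+\iota(1+Kd)^{-1}\|b\|_{L^\infty(\p\Omega)}.
\]
\end{Lemma}
{\bf Proof.}
Let $k$ be the kernel of $B^{-1}P_K$. By \eqref{bc} and \eqref{bcB}, two integrations by parts give
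\[
P_Kf(\bx)=\nu\int_\Omega\Delta_{\bx'}^2k\,f\dd\bx'=\nu\int_\Omega\Delta_{\bx'}k\,\Delta f\dd\bx'.
\]
Replacing $\Delta f(\bx')$ by $\Delta f(\bx)$ produces an error $O(K^{-2-\gamma}\|f\|_{C^{2,\gamma}})$. The integral $\int\Delta_{\bx'}k\dd\bx'$ is the boundary integral of the normal derivative of $k$. It vanishes in case (D) and is $O(K^{-2}(1+Kd)^{-1})$ in case (S). Finally, $|\Delta f(\bx)|\le\|b\|_{L^\infty}+Cd^\gamma\|f\|_{C^{2,\gamma}}$ and $d^\gamma(1+Kd)^{-1}\le K^{-\gamma}$.
\hfill$\square$

\section{Decay estimates for the linearized equations}
\subsection{The linearized equation of temperature}
If inertia is neglected, the linearization of \eqref{P} becomes $B\psi=\p_1(\theta/n)$, $\p_t(\theta/n)=\p_1\psi$. Thus $\theta/n$ evolves by $e^{-tA}$, where
\[
A=-\p_1^2B^{-1}.
\]

\begin{Lemma}\label{heat}
Let $t\ge0$. The following statements hold, also with slightly enlarged cutoffs.
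\begin{enumerate}
\item[(i)] The kernel of $e^{-tA}Q_NP_K$ satisfies \eqref{kb} with the additional factor $e^{-ctN^2/K^4}$. It annihilates functions that are affine in $x'$.
\item[(ii)] Let $\ell=K^{-2}(K^2+t)^{1/2}$. The kernels of $e^{-tA}P_K$ and $\ell\,\p_1e^{-tA}P_K$ satisfy \eqref{kb} with $N$ replaced by $1/\ell$.
\end{enumerate}
\end{Lemma}
{\bf Proof.}
In the variables of Lemma \ref{kernel}, the symbol of $e^{-tA}$ is $\exp(-tN^2K^{-4}\xi^2/(c_0\kappa^4))$. Its product with $\beta(|\xi|)\beta(\kappa)$ has seminorms $O(e^{-ctN^2/K^4})$ and vanishes near $\xi=0$. This proves (i). For (ii) take $N=1/\ell$. If $t\ge K^2$, then $tN^2K^{-4}\in[\frac12,1]$ and the symbols form a bounded set of Schwartz functions. If $t\le K^2$, then $N\sim K$, and we may insert a cutoff in $\xi$ that equals one on the relevant part of the joint spectrum.
\hfill$\square$

\subsection{The full linearized system}
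On $L^2_\sigma\times L^2(n^{-1}\dd\bx)$ define
\[
\cL(\bv,\phi)=\big(-\nu S\bv+\mathbb P(\phi\be),\,-nv_2\big).
\]
This is a nonpositive self-adjoint operator plus a bounded skew-adjoint one, so it generates a contraction semigroup.

\begin{Lemma}\label{semi}
Let $t>0$ and $(\bv,\phi)=e^{t\cL}W$. Then
\begin{equation}\label{s1}
t\|\cL e^{t\cL}W\|_2+t^{\frac12}\|\bv\|_{H^1}+\jp t\|v_2\|_2\ls\|W\|_2 .
\end{equation}
Moreover, for $\mathbf f\in L^2_\sigma$, $g\in\V$ and $q\in L^2$,
\begin{equation}\label{s2}
\|e^{t\cL}(\mathbf f,n\p_1g)\|_2\ls\jp t^{-\frac12}(\|\mathbf f\|_2+\|g\|_{H^2}),\qquad
\|e^{t\cL}(\mathbb P(q\be),0)\|_2\ls\jp t^{-1}\|q\|_2 .
\end{equation}
\end{Lemma}
{\bf Proof.}
We first show that $\mu(\mu-\cL)^{-1}$ is bounded for ${\rm Re}\,\mu>0$. For large $|\mu|$ this follows by perturbation. Let $|\mu|\le C$ and $(\mu-\cL)(\bv,\phi)=(\mathbf f,g)$. Eliminating $\phi=(g-nv_2)/\mu$ gives
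\[
\mu\|\bv\|_2^2+\nu\|\nabla\bv\|_2^2+\mu^{-1}\|\sqrt n\,v_2\|_2^2=\jp{\mathbf f,\bv}+\mu^{-1}\jp{g,v_2}.
\]
Taking real parts, we bound the second term by the modulus of the right side. Poincar\'e's inequality then bounds the first term, and hence the third. Therefore
\[
\|\bv\|_{H^1}^2+|\mu|^{-1}\|v_2\|_2^2\ls\|\mathbf f\|_2^2+|\mu|^{-1}\|g\|_2^2,
\]
which proves the claim. So the semigroup is bounded analytic, and this is the first bound in \eqref{s1}. The other two follow because $\nu\|\nabla\bv\|_2^2=-{\rm Re}\jp{\cL e^{t\cL}W,e^{t\cL}W}$ and because $-nv_2$ is a component of $\cL e^{t\cL}W$.

The adjoint of $\cL$ is its conjugate by $(\bv,\phi)\mapsto(\bv,-\phi)$. Testing the equation for $\bv$ with $\nabla^\perp g$ gives
\[
\Big|\int_\Omega\phi\,\p_1g\dd\bx\Big|\ls(\|\p_t\bv\|_2+\|\nabla\bv\|_2)\|g\|_{H^2}.
\]
The first bound in \eqref{s2} now follows from \eqref{s1} by duality. The second follows from $(\mathbb P(q\be),0)=\cL(0,q)$.
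\hfill$\square$

\section{Nonlinear stability}
We begin with the standard theory on finite time intervals.

\begin{Proposition}\label{wp}
For $\bu_0\in H^1_\sigma$ and $\theta_0\in H^2\cap W^{1,\infty}$, problem \eqref{P} has a unique global solution with
\[
\bu\in C_tH^1_\sigma\cap L^2_{t,\rm loc}H^2\cap L^1_{t,\rm loc}W^{2,4},\qquad\theta\in C_tH^2\cap L^\infty_{t,\rm loc}W^{1,\infty}.
\]
The integral $\int_t^{t+1}\|\bu\|_{W^{2,4}}\dd\tau$ is bounded in terms of $\|\bu(t)\|_{H^1}+\|\theta(t)\|_{L^2\cap L^\infty}$. If the data have norm $\epsilon\le1$, then for $0<t\le T$,
\begin{equation}\label{loc}
\|\theta\|_{H^2\cap W^{1,\infty}}+\|\bu\|_{H^1}+t^{\frac12}\|\bu\|_{H^2}+t^{\frac34}\|\bu\|_{W^{2,4}}+t\|\p_t\bu\|_{H^1}\le C_T\epsilon .
\end{equation}
\end{Proposition}
{\bf Proof.}
We recall the a priori estimates; the solution is then obtained by the usual regularization. The energy inequality bounds $(\bu,\theta)$ in $L^\infty L^2$ and $\bu$ in $L^2H^1$. Testing with $S\bu$ and using Ladyzhenskaya's inequality bounds $\bu$ in $L^\infty H^1\cap L^2H^2$ and $\p_t\bu$ in $L^2L^2$. Hence $\theta$ is bounded.

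Since $\p_t\theta=-nu_2-\nabla\cdot(\bu\theta)$, testing the time derivative of the momentum equation with $t\p_t\bu$ bounds $t^{1/2}\p_t\bu$ in $L^\infty L^2\cap L^2H^1$. Elliptic regularity for the Stokes system then bounds $t^{1/2}\|\bu\|_{H^2}$ and gives
\[
\|\bu\|_{W^{2,4}}\ls\|\p_t\bu\|_2^{\frac12}\|\p_t\bu\|_{H^1}^{\frac12}+\|\theta\|_4+(1+\|\bu\|_{H^1})\|\bu\|_{H^2}\in L^1(0,T).
\]
So far only the $L^2\cap L^\infty$ norm of $\theta_0$ has been used. Transport estimates now bound $\theta$ in $W^{1,\infty}$ and then in $H^2$, so $\p_t\theta\in L^\infty L^2$. Testing with $t^2S\p_t\bu$ completes \eqref{loc}. Uniqueness follows from an $L^2$ estimate for the difference of two solutions.
\hfill$\square$

In proving Theorem \ref{main} we may assume $s\le\frac72$. We write
\[
s=3+4\alpha,\qquad 0<\alpha\le\tfrac18,\qquad\sigma=\tfrac\alpha2 .
\]

\subsection{Isotherms and the integral form of solutions}
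On the walls we have $D_t\theta=0$. If $\theta=0$ there and (D) holds, then also
\begin{equation}\label{wall}
\p_t\p_2\theta=-\p_2u_1\p_1\vartheta-\p_2u_2\p_2\vartheta=0\quad\text{on }\p\Omega .
\end{equation}
Thus \eqref{bc} persists. As long as $\|\theta\|_{W^{1,\infty}}$ is small, we can define $\zeta$, $h$ and $\chi$ on $\Omega$ by
\[
\vartheta(x,y)=\bar\vartheta(y+\zeta(x,y)),\qquad\chi(x,y)=(x,y+h(x,y)),\qquad\vartheta\circ\chi=\bar\vartheta .
\]
Then $h=-\zeta\circ\chi$ is the vertical displacement of the isotherms. The functions $\theta,\zeta,h$ belong to $\V$. By the chain rule, their norms are comparable in each of $L^2$, $L^\infty$, $W^{1,\infty}$ and $H^2$. The temperature equation is equivalent to either of
\begin{equation}\label{heq}
D_t\zeta=\p_1\psi,\qquad\p_th+\p_1(\psi\circ\chi)=0 .
\end{equation}
We define $H$ by
\begin{equation}\label{HJ}
\p_tH+\psi\circ\chi=0,\qquad H|_{t=0}=H_0:=\int_{-\infty}^xh_0(x',y)\dd x' .
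\end{equation}
Then $\p_1H=h$, and $H$ satisfies \eqref{bc}.

\begin{Lemma}\label{data}
If $\F_0$ is small, then $\|H_0\|_{C^{2,3\alpha}}+\|h_0\|_{H^2}+\|h_0\|_{L^1_xH^2_y}\ls\F_0$.
\end{Lemma}
{\bf Proof.}
Let $1/p=1-3\alpha$. Extend $\theta_0$ to $\R^2$ and apply the classical Bernstein inequalities, in each variable, to its dyadic pieces. Since $s>3+3\alpha$, this gives
\[
W^{s,1}\subset H^2\cap C^{1,3\alpha}\cap L^1_xC^{2,3\alpha}_y\cap L^p_xC^2_y .
\]
Differentiate $\vartheta_0\circ\chi_0=\bar\vartheta$ and use the smallness of $\theta_0$ in $C^{1,3\alpha}$. We obtain $\|h_0\|_{C^{1,3\alpha}}\ls\F_0$, and also $\|h_0(x,\cdot)\|_Y\ls\|\theta_0(x,\cdot)\|_Y$ for $Y=C^2$ and $Y=C^{2,3\alpha}$. So $h_0$ is bounded by $C\F_0$ in all four spaces. It remains to consider $\p_2^2H_0=\int_{-\infty}^x\p_2^2h_0\dd x'$. The third space shows that this function is bounded and $C^{3\alpha}$ in $y$. The fourth and H\"older's inequality show that it is $C^{3\alpha}$ in $x$.
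\hfill$\square$

Let $\mathcal D=\p_t+(u_1\circ\chi)\p_1$. The map $\chi$ takes the characteristics of $\mathcal D$ to particle paths, and \eqref{HJ} gives $\mathcal D(x+\p_2H)=0$. The flow of $\bu$ is $C^{1,1/2}$ by Proposition \ref{wp}, so $h$ and $\p_2H$ remain in $C^{1,3\alpha}$. One more differentiation gives
\begin{equation}\label{hess}
\mathcal D\nabla^2H=-(\nabla\chi)^T(\nabla^2\psi\circ\chi)\nabla\chi .
\end{equation}
The $C^\gamma$ norm of the right side is $\ls\|\psi\|_{C^{2,\gamma}}+\|\nabla\bu\|_\infty\|H\|_{C^{2,\gamma}}$. Hence, for $0<\gamma\le3\alpha$ and $t_0\le t$,
\begin{equation}\label{hol}
\|H(t)\|_{C^{2,\gamma}}\ls e^{C\int_{t_0}^t\|\nabla\bu\|_\infty}\|H(t_0)\|_{C^{2,\gamma}}+\int_{t_0}^te^{C\int_\tau^t\|\nabla\bu\|_\infty}\|\psi(\tau)\|_{C^{2,\gamma}}\dd\tau .
\end{equation}

Next put $q=h+\theta/n$ and $R=D_t\omega$. The vorticity equation reads
\begin{equation}\label{vort}
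\nu\Delta^2\psi=\p_1\theta-R,
\end{equation}
that is,
\begin{equation}\label{psi}
\psi=AH+w,\qquad w=B^{-1}(\p_1q-R/n),
\end{equation}
where $AH=-B^{-1}\p_1h$. The function $q$ is quadratic.

\begin{Lemma}\label{quad}
We have $|q|\ls\|\nabla h\|_\infty|h|$ pointwise, and $\|Q_NP_Kq\|_\infty\ls K\jp N^{-\alpha}|h|_\alpha^2$.
\end{Lemma}
{\bf Proof.}
Since $\zeta(x,y)=-h(x,y+\zeta)$, we have $|\zeta+h|\le\|\nabla h\|_\infty|\zeta|$. Together with $\theta=n\zeta+O(\zeta^2)$ and $\|h\|_\infty\le\|\nabla h\|_\infty$, this gives the first bound.

Fix $x$ and a function $\varphi(y)$ with primitive $\Phi$. Integration by parts and the substitution $y\mapsto y+h$ give $\int\theta\varphi\dd y=-\int n(y)(\Phi(y+h)-\Phi(y))\dd y$. Hence
\[
\int_0^1q\varphi\,n\dd y=-\int_0^1n(y)\int_0^{h(x,y)}\big(\varphi(y+\eta)-\varphi(y)\big)\dd\eta\dd y .
\]
Moreover,
\[
\int_0^1\sup_{|\eta|\le\|h\|_\infty}|\varphi(y+\eta)-\varphi(y)|\dd y\le2\|h\|_\infty\|\varphi'\|_{L^1},
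\]
where $y+\eta$ is restricted to $[0,1]$. So $x\mapsto\int q\varphi n\dd y$ has $C^\alpha$ norm $\ls|h|_\alpha^2\|\varphi'\|_{L^1}$. The kernel $k$ of $P_K$ is a convolution kernel in $x$, and $\int|\p_{y'}k|\dd\bx'\ls K$. Therefore $|P_Kq|_\alpha\ls K|h|_\alpha^2$.
\hfill$\square$

For $\lambda\in\R$ define
\begin{equation}\label{Gam}
\Gamma_\lambda(x,y)=\psi\circ\chi-\psi-\lambda h=\int_0^{h(x,y)}\big(u_1(x,y+\eta)-\lambda\big)\dd\eta .
\end{equation}
By \eqref{HJ} and \eqref{psi}, $(\p_t+\lambda\p_1+A)H=-\Gamma_\lambda-w$. Given $(x,y,t)$, let $X(\tau)$ solve $\dot X=u_1(X,y,\tau)$ with $X(t)=x$. Let $\Pi$ be $P_K$ or $Q_NP_K$. Differentiating $[e^{-(t-\tau)A}\Pi H(\tau)](X(\tau),y)$ in $\tau$, we obtain
\begin{equation}\label{duh}
\begin{split}
\Pi H(x,y,t)={}&\big[e^{-(t-t_0)A}\Pi H(t_0)\big](X(t_0),y)\\
&-\int_{t_0}^t\big[e^{-(t-\tau)A}\Pi(\Gamma_{\dot X(\tau)}+w)(\tau)\big](X(\tau),y)\dd\tau .
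\end{split}
\end{equation}
For estimates in $L^2$ we use $U=(\bu,\theta)$ and $\widetilde U=(\bu,-nh)$, which satisfy
\begin{align}
\p_tU-\cL U&=\mathcal N:=-\big(\mathbb P(\bu\cdot\nabla\bu),\ \bu\cdot\nabla\theta\big),\label{U1}\\
\p_t\widetilde U-\cL\widetilde U&=\big(\mathbb P(nq\be-\bu\cdot\nabla\bu),\ n\p_1\Gamma_0\big).\label{U2}
\end{align}

\subsection{Decay estimates for the nonlinear equations}
For $T\ge1$ define
\begin{gather*}
\F_1=\sup_{1\le t\le T}t^{-\frac\alpha2}\|H(t)\|_{C^{2,2\alpha}},\qquad
\F_2=\sup_{1\le t\le T}t^{1-\frac\alpha2}\|\psi(t)\|_{C^{2,2\alpha}},\\
\F_3=\sup_{1\le t\le T}\Big\{t^{\frac12}|h(t)|_\alpha+t|\nabla^2\psi(t)|_\alpha+t^{\frac\alpha2}\|\nabla h(t)\|_\infty\Big\},
\end{gather*}
and $\F=\F(T)=\F_0+\F_1+\F_2+\F_3$. In this subsection we assume that $h$ is defined on $[0,T]$ and that $\F\le\epsilon_1$, where $\epsilon_1$ is a small constant. Times lie in $[1,T]$ unless stated otherwise. In particular,
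\begin{equation}\label{boot}
t^{\frac12}\|\theta\|_\infty+t\|\bu\|_{W^{1,\infty}}+t^{\frac\alpha2}\|\nabla\theta\|_\infty\ls\F .
\end{equation}
We improve the bound on $\F$ in four lemmas. The first controls the inertial term $R$.

\begin{Lemma}\label{L2}
We have
\begin{gather}
t^{\frac14}\|\theta\|_2+t^{\frac34}\|\bu\|_{H^1}+t^{\frac54}\big(\|u_2\|_2+\|\p_t\bu\|_{H^1}+\|R\|_2\big)\ls\F_0,\label{L2a}\\
\|\p_1\bu\|_\infty\ls\F t^{-1-\frac\alpha{16}}.\label{L2b}
\end{gather}
\end{Lemma}
{\bf Proof.}
\emph{Step 1: energy estimates.}
The potential energy density of \cite{HM},
\[
G=\int_y^{y+\zeta}\big(\bar\vartheta(y+\zeta)-\bar\vartheta(z)\big)\dd z\sim\theta^2,
\]
satisfies $D_tG=-u_2\theta$. Adding its integral to the kinetic energy gives $\int_0^T\|\bu\|_{H^1}^2\dd t\ls\F_0^2$. Now differentiate the momentum equation in time and test with $S\p_t\bu$. Since $\|\bu\|_{W^{1,\infty}}$ is small,
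\begin{equation}\label{ut}
\frac{\rm d}{{\rm d}t}\|\nabla\p_t\bu\|_2^2+c\|\nabla\p_t\bu\|_2^2\ls\|\p_t\theta\|_2^2 .
\end{equation}
As $\|\p_t\theta\|_2\ls\|\bu\|_2$, this and \eqref{loc} give $\int_1^T\|\nabla\p_t\bu\|_2^2\dd t\ls\F_0^2$. Elliptic regularity, with the convection terms absorbed, gives
\begin{equation}\label{ell}
\|\bu\|_{H^2}\ls\|\theta\|_2+\|\p_t\bu\|_2,\qquad\|\bu\|_{H^3}+\|R\|_2\ls\|\p_1\theta\|_2+\|\nabla\p_t\bu\|_2 .
\end{equation}

Since $\zeta\in\V$ and $\psi$ satisfies \eqref{bcB}, we have $\jp{\Delta\p_1\psi,\Delta\zeta}=-\jp{\Delta^2\psi,\p_1\zeta}$. So \eqref{heq} and \eqref{vort} yield
\[
\frac12\frac{\rm d}{{\rm d}t}\|\Delta\zeta\|_2^2+\frac1\nu\jp{\p_1\theta-R,\p_1\zeta}=-\jp{2\nabla\bu:\nabla^2\zeta+\Delta\bu\cdot\nabla\zeta,\Delta\zeta}.
\]
Here $\p_1\theta=n(y+\zeta)\p_1\zeta$. By \eqref{GN} and \eqref{boot},
\[
\|\Delta\bu\|_4\|\nabla\zeta\|_4\|\Delta\zeta\|_2\ls\F t^{-\frac34}\|\bu\|_{H^3}^{\frac12}\|\Delta\zeta\|_2^{\frac32}\ls\F\big(\|\bu\|_{H^3}^2+t^{-1}\|\Delta\zeta\|_2^2\big).
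\]
With \eqref{ell} we obtain
\[
\frac{\rm d}{{\rm d}t}\|\Delta\zeta\|_2^2+c\|\p_1\theta\|_2^2\ls\|\nabla\p_t\bu\|_2^2+\F t^{-1}\|\Delta\zeta\|_2^2 .
\]
For small $\epsilon_1$, it follows that $\|\zeta\|_{H^2}^2+\int_1^t\|\p_1\theta\|_2^2\dd\tau\ls\F_0^2t^{1/4}$.

Let $E=\int(|\p_1\bu|^2+|\p_1\theta|^2/\p_2\vartheta)\dd\bx$. We have $D_t\p_1\theta=-\p_1u_1\p_1\theta-\p_1u_2\p_2\vartheta$ and $|D_t\p_2\vartheta|\ls|\nabla\bu|$. The two terms $\pm2\jp{\p_1\theta,\p_1u_2}$ in $E'$ cancel, so $E'\le C\|\nabla\bu\|_\infty E$. Hence $E(t)\ls t^{-1}\int_{t/2}^tE\dd\tau$ for $t\ge2$. We have shown that
\begin{equation}\label{H2}
\|h\|_{H^2}\ls\F_0t^{\frac18},\qquad\|\p_1\theta\|_2\ls\F_0t^{-\frac38}.
\end{equation}

\emph{Step 2: decay.}
Let $\G$ be the supremum over $[1,T]$ of the left side of \eqref{L2a}. By \eqref{loc}, we only need to consider $t\ge2$. The function $\Gamma_0$ belongs to $\V$, and
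\[
\nabla^2\Gamma_0=(\nabla\chi)^T(\nabla^2\psi\circ\chi)\nabla\chi-\nabla^2\psi+(u_1\circ\chi)\nabla^2h .
\]
Using $\|f\circ\chi-f\|_2\ls\|h\|_\infty\|\p_2f\|_2$, \eqref{ell} and \eqref{H2}, we find
\[
\|\Gamma_0\|_{H^2}\ls\|\bu\|_{W^{1,\infty}}\|h\|_{H^2}+\|h\|_\infty\|\bu\|_{H^2}\ls(\F_0+\F\G)t^{-\frac34}.
\]
Also $\|q\|_2\ls\F\G t^{-1/4-\alpha/2}$ and $\|\bu\cdot\nabla\bu\|_2\ls\F\G t^{-7/4}$. By \eqref{loc}, the integrals of these three norms over $(0,1)$ are $O(\F_0)$.

Write $h_0=h^\flat+\p_1g$, where $h^\flat$ contains the horizontal frequencies $|\xi|\le t^{-1/2}$. Then $g\in\V$, and Lemma \ref{data} gives $\|h^\flat\|_2\ls\F_0t^{-1/4}$ and $\|g\|_{H^2}\ls\F_0t^{1/4}$. Thus $\|e^{t\cL}\widetilde U(0)\|_2\ls\F_0t^{-1/4}$ by \eqref{s2}. Duhamel's formula for \eqref{U2} now gives
\begin{align*}
\|U(t)\|_2&\ls\F_0t^{-\frac14}+(\F_0+\F\G)\int_1^t\Big(\jp{t-\tau}^{-\frac12}\tau^{-\frac34}+\jp{t-\tau}^{-1}\tau^{-\frac14-\frac\alpha2}\Big)\dd\tau\\
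&\ls(\F_0+\F\G)t^{-\frac14}.
\end{align*}
Next, by \eqref{boot} and \eqref{H2},
\[
\|\mathcal N\|_2\ls\|\bu\|_\infty\big(\|\bu\|_{H^1}+\|\p_1\theta\|_2\big)+\|u_2\|_2\|\p_2\theta\|_\infty\ls(\F_0+\F\G)t^{-\frac54-\frac\alpha2}.
\]
Duhamel's formula for \eqref{U1} on $[t/2,t]$ and \eqref{s1} bound $t^{3/4}\|\bu\|_{H^1}+t^{5/4}\|u_2\|_2$ by $C(\F_0+\F\G)$. The same bound follows for $t^{5/4}\|\p_t\theta\|_2$ from the equation, then for $t^{5/4}\|\p_t\bu\|_{H^1}$ from \eqref{ut}, and then for $t^{5/4}\|R\|_2$ from $\|R\|_2\ls\|\p_t\bu\|_{H^1}+\|\bu\|_\infty\|\bu\|_{H^2}$. So $\G\ls\F_0+\F\G$, which proves \eqref{L2a}.

\emph{Step 3: proof of \eqref{L2b}.}
By \eqref{GN}, $\|\p_1\psi\|_\infty=\|u_2\|_\infty\ls\F t^{-9/8}$. Let $\delta_a\psi=\psi(x+a,y)-\psi(x,y)$. Again by \eqref{GN}, $\|\nabla\delta_a\psi\|_\infty\ls\F a^{1/2}t^{-17/16}$. Hence
\[
\|\p_1\nabla\psi\|_\infty\ls a^\alpha|\nabla^2\psi|_\alpha+a^{-1}\|\nabla\delta_a\psi\|_\infty\ls\F t^{-1}\big(a^\alpha+a^{-\frac12}t^{-\frac1{16}}\big).
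\]
Take $a=t^{-1/16}$.
\hfill$\square$

We can now estimate the forcing terms in \eqref{duh}. By Lemmas \ref{heat} and \ref{quad}, \eqref{bern} and \eqref{L2a},
\begin{gather}
K^2\|Q_NP_Kw(\tau)\|_\infty\ls(\F_0+\F^2)\,\tau^{-1}\jp N^{-\alpha}(N/K)^{\frac12},\label{w1}\\
K^2\|e^{-(t-\tau)A}P_Kw(\tau)\|_\infty\ls\F^2(K^2+t-\tau)^{-\frac12}\tau^{-\frac{1+\alpha}2}+\F_0K^{-1}\tau^{-\frac54}.\label{w2}
\end{gather}
Write $\Gamma=\Gamma_{\dot X(\tau)}(x',y',\tau)$ and $a=|x'-X(\tau)|$. Since $\dot X=u_1(X,y,\tau)$, \eqref{Gam} and \eqref{L2b} give
\begin{equation}\label{G1}
|\Gamma|\ls\F^2\tau^{-\frac32}\min\big\{1,\ \tau^{-\frac\alpha{16}}a+|y'-y|+\tau^{-\frac12}\big\}.
\end{equation}
In \eqref{Gam}, replace the upper limit $h(x',y')$ by $h(X,y')$, and then expand $u_1$ to first order in $x'-X$. The result $\Gamma^{\rm aff}$ is affine in $x'$, and
\begin{equation}\label{G2}
\begin{split}
|\Gamma-\Gamma^{\rm aff}|&\ls|h|_\alpha a^\alpha\|\nabla\bu\|_\infty\big(a+|y'-y|+\|h\|_\infty\big)+\|h\|_\infty|\nabla\bu|_\alpha a^{1+\alpha}\\
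&\ls\F^2\tau^{-\frac32}a^\alpha\big(a+|y'-y|+\tau^{-\frac12}\big).
\end{split}
\end{equation}
From now on we write $H_{NK}=Q_NP_KH$.

\begin{Lemma}\label{F1}
We have $\F_1\ls\F_0+\F_2$. Moreover,
\begin{align}
K^2|P_KH(\bx,t)|&\ls\F_1(t/K^4)^{\frac\alpha2}+\iota\F_0(1+Kd)^{-1},\label{b1}\\
K^2\|H_{NK}(t)\|_\infty&\ls\F_1(t/K^4)^{\frac\alpha2}+\F_0N^{-\alpha}.\label{b2}
\end{align}
\end{Lemma}
{\bf Proof.}
By Lemma \ref{data}, \eqref{loc} and \eqref{hol}, $\|H(1)\|_{C^{2,2\alpha}}\ls\F_0$. For $\tau\ge 1$ and small $\epsilon_1$, the exponential factor in \eqref{hol} is at most $(t/\tau)^{\alpha/4}$. This gives the bound on $\F_1$.

In case (S), $\p_2^2\psi=0$ on the walls. By \eqref{hess}, $b=\p_2^2H|_{\p\Omega}$ then satisfies $\p_tb+u_1\p_1b=0$. Since $\int_0^T\|\p_1u_1\|_\infty\dd t\ls1$ by \eqref{L2b}, we get $\|b(t)\|_{C^\alpha}\ls\F_0$. Now apply Lemma \ref{block} to $H$ and to $Q_NH$.
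\hfill$\square$

The bound \eqref{b1} grows in time. The next lemma shows that each dyadic piece in fact stays bounded. Put $\delta=\alpha/24$ and
\[
c_K(t)=\begin{cases}(t/K^4)^{\alpha/2},&t<K^4,\\ K^{-\alpha\delta},&t\ge K^4,\end{cases}
\qquad\text{so that}\quad\sup_t\sum_Kc_K(t)\ls1 .
\]

\begin{Lemma}\label{low}
With $\mathcal M=\F_0+\F_1+\F^2$, we have
\[
K^2|P_KH(\bx,t)|\ls\mathcal M\big(c_K(t)+\iota(1+Kd)^{-1}\big).
\]
\end{Lemma}
{\bf Proof.}
For $t<K^4$ this is \eqref{b1}. Let $t_1=K^{4-2\delta}$ and $t_2=K^{4+2\delta}$. We prove that
\begin{equation}\label{lowb}
K^2|P_KH(\bx,t)|\ls\mathcal M\big(K^{-\alpha\delta}+\iota(1+Kd)^{-1}\big)\qquad\text{for }t\ge t_1 .
\end{equation}
At $t=t_1$ this follows from \eqref{b1}. We use \eqref{duh} with $\Pi=P_K$ twice: first with $t_0=t_1$ for $t\le t_2$, and then with $t_0=t_2$ for $t\ge t_2$. Each time, the first term on the right obeys \eqref{lowb}, by Lemma \ref{heat}(ii) and \eqref{weight}. Since $t\ge K^2$, \eqref{w2} shows that the contribution of $w$ to $K^2P_KH$ is
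\[
\ls\F^2t^{-\frac\alpha2}+\F_0K^{-1}\ls\mathcal MK^{-\alpha}.
\]

It remains to treat $\Gamma$. For $t_1\le\tau\le t\le t_2$, the kernel of $e^{-(t-\tau)A}P_K$ has horizontal scale $\ell\ls K^\delta$ and vertical scale $K^{-1}$. Also $\tau^{-\alpha/16}\le K^{-3\delta}$ and $\tau^{-1/2}\le K^{-1}$. By \eqref{G1}, the contribution of $\Gamma$ is
\[
\ls\F^2K^2\big(K^{-2\delta}+K^{-1}\big)\int_{t_1}^\infty\tau^{-\frac32}\dd\tau\ls\F^2K^{-\delta}.
\]
For $t\ge t_2$, the first alternative in \eqref{G1} gives $\F^2K^2\int_{t_2}^\infty\tau^{-3/2}\dd\tau\ls\F^2K^{-\delta}$.
\hfill$\square$

\begin{Lemma}\label{F23}
For every $L\ge2$,
\[
\F_2\le CL^{-\alpha}\F_1+C_L(\F_0+\F^2),\qquad\F_3\le C\F_1+C_L(\F_0+\F^2),
\]
where $C$ is independent of $L$.
\end{Lemma}
{\bf Proof.}
The times $t\le L^2$ contribute at most $C_L\F_0$, by \eqref{loc}. Let $t\ge L^2$ and set
\[
t_0=\frac t{L^2},\qquad\rho=\frac{\sqrt t\,N}{K^2},\qquad\mathcal R=C_L(\F_0+\F^2),\qquad\mathcal E=L^{-\alpha}\F_1+\mathcal R .
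\]
In this proof the constants implied by $\ls$ do not depend on $L$. Note that $(t/K^4)^{\alpha/2}=\rho^\alpha N^{-\alpha}$, and that $\rho$ runs through a geometric sequence when one of $N,K$ varies and the other is fixed.

\emph{Step 1: the dyadic estimate.} We claim that
\begin{equation}\label{key}
K^2\|H_{NK}(t)\|_\infty\ls\mathcal EN^{-\alpha}\jp\rho^{-2}\big(\jp\rho^{-1}+(N/K)^{\frac12}\big).
\end{equation}
If $\rho\le1/L$, this follows from \eqref{b2}. Let $\rho>1/L$. Then $N\ls K\ls L\sqrt t$. Apply \eqref{duh} with $\Pi=Q_NP_K$. By Lemma \ref{heat}(i) and \eqref{b2} at time $t_0$, the first term contributes to $K^2H_{NK}$ at most
\[
Ce^{-c\rho^2}N^{-\alpha}\big(L^{-\alpha}\rho^\alpha\F_1+\F_0\big).
\]
The kernel annihilates $\Gamma^{\rm aff}$. So \eqref{G1} and \eqref{G2} give, for $t_0\le\tau\le t$,
\[
\big|[e^{-(t-\tau)A}Q_NP_K\Gamma](X(\tau),y)\big|\le C_L\F^2e^{-c(t-\tau)N^2/K^4}\,t^{-\frac32}\min\{1,N^{-1-\alpha}\}.
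\]
The time integral of the exponential is $\ls t\jp\rho^{-2}$, and $K^2t^{-1/2}=N/\rho\le LN\jp\rho^{-1}$. Together with \eqref{w1}, this shows that the integral term in \eqref{duh} contributes at most
\begin{equation}\label{err}
\mathcal R\jp\rho^{-2}\Big(\jp\rho^{-1}\min\{N,N^{-\alpha}\}+\jp N^{-\alpha}(N/K)^{\frac12}\Big).
\end{equation}
This proves \eqref{key}.

\emph{Step 2: H\"older norms.}
By the Bernstein inequalities, $t\|AH_{NK}\|_\infty\ls\rho^2\|H_{NK}\|_\infty$. Summing \eqref{key} over $N\ls K$ gives
\[
tK^2\|P_KAH\|_\infty\ls\mathcal E(t/K^4)^{\frac\alpha2}\sum_{N\ls K}\frac{\rho^{2-\alpha}}{\jp\rho^2}\big(\jp\rho^{-1}+(N/K)^{\frac12}\big)\ls\mathcal E(t/K^4)^{\frac\alpha2}.
\]
The same bound holds for $tK^2\|P_Kw\|_\infty$. To see this, sum \eqref{w1} over $N$ if $K^2\le t$, and use \eqref{w2} with $\tau=t$ if $K^2\ge t$. By \eqref{psi} and \eqref{LP}, the estimate for $\F_2$ follows.

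Likewise, \eqref{key} gives
\[
\|\nabla h\|_\infty\ls\sum_K\sum_{N\ls K}NK\|H_{NK}\|_\infty\ls\mathcal E\sum_KK^{-1}\min\{K,K^2t^{-\frac12}\}^{1-\alpha}\ls\mathcal Et^{-\frac\alpha2}.
\]
Put $Z_{NK}=t^{1/2}|\p_1H_{NK}|+t|\nabla^2AH_{NK}|$. Then $\|Z_{NK}\|_\infty\ls(\rho+\rho^2)K^2\|H_{NK}\|_\infty$. Summing \eqref{key} and \eqref{w1} over $K\gtrsim N$ gives
\begin{equation}\label{QN}
t^{\frac12}\|Q_Nh\|_\infty+t\|Q_N\nabla^2\psi\|_\infty\ls\mathcal EN^{-\alpha}.
\end{equation}

\emph{Step 3: supremum norms.}
By \eqref{LP} and \eqref{QN}, it remains to bound $t^{1/2}\|h\|_\infty+t\|\nabla^2\psi\|_\infty$. The frequencies $N>1$ are summable by \eqref{QN}, and the contribution of $w$ is summable by \eqref{w1}. Let $N\le1$. If $\rho\le1/L$, use Lemma \ref{low} at time $t$. If $\rho>1/L$, use it at time $t_0$ in \eqref{duh}, together with \eqref{err}. In view of \eqref{weight}, both cases give the pointwise bound
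\[
\frac{Z_{NK}}{\rho+\rho^2}\ls\mathcal Me^{-c\rho^2}\Big(c_K(t)+c_K(t_0)+\frac\iota{1+Kd}\Big)+\mathcal RN^{\frac12}\jp\rho^{-2}\big(\jp\rho^{-1}+K^{-\frac12}\big).
\]
In case (S) this can be improved near the walls. By \eqref{bcB}, the functions $\p_1H_{NK}$ and $\p_2^2AH_{NK}$ vanish on $\p\Omega$, so the Bernstein inequalities give them an additional factor $Kd$. The remaining entries $\p_1\nabla AH_{NK}$ carry an additional factor $N/K\le K^{-1}$. Hence $(1+Kd)^{-1}$ may be replaced by
\[
K^{-1}+\min\{Kd,(Kd)^{-1}\},
\]
whose sum over $K$ is bounded uniformly in $y$. Sum the term with $\mathcal M$ first in $N$, and the term with $\mathcal R$ first in $K$. We get $\sum_K\sum_{N\le1}Z_{NK}\ls\mathcal M+\mathcal R$ at every point. This completes the estimate for $\F_3$.
\hfill$\square$

\subsection{Proof of Theorem \ref{main}}
Insert the bound $\F_1\ls\F_0+\F_2$ of Lemma \ref{F1} into Lemma \ref{F23}, and fix $L$ so large that the term $L^{-\alpha}\F_2$ is absorbed. We obtain a constant $C_1$ such that
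\[
\F(T)\le C_1\big(\F_0+\F(T)^2\big)\qquad\text{whenever }\F(T)\le\epsilon_1 .
\]
We may assume $C_1\epsilon_1\le\frac12$. Then $\F(T)\le\epsilon_1$ implies $\F(T)\le2C_1\F_0$.

By \eqref{loc}, \eqref{hol} and Lemma \ref{data}, $\F(1)\ls\F_0$. On compact time intervals in $[1,\infty)$ on which $h$ is defined, $H$ and $\psi$ are continuous in $L^\infty$ and bounded in $C^{2,3\alpha}$. So $\F$ is continuous. Moreover, if $\F(T)\le\epsilon_1$, then $\theta(T)$ is small in $W^{1,\infty}$ and $h$ is defined beyond $T$. For $\epsilon_0$ small, a continuity argument therefore gives $\F(T)\le2C_1\F_0$ for all $T\ge1$. The theorem follows from \eqref{boot} and \eqref{L2a}.
\hfill$\square$

\subsection{Proof of Theorem \ref{sharp}}
(i) Let $\Phi_t$ be the flow of $\bu$, so that $\vartheta_0=\vartheta(t)\circ\Phi_t$. Let $\bx_0=(0,\frac12)$. For $s<3$, choose $\varphi\in C_c^\infty(\R^2)$ with $\nabla\varphi(0)=-n(\frac12)\be$, and put $\theta_0=\eta\varphi((\bx-\bx_0)/\eta)$ with $\eta$ small. Then $\|\theta_0\|_{W^{s,1}}\ls\eta^{3-s}$ and $\nabla\vartheta_0(\bx_0)=0$. Hence $\nabla\vartheta(t)$ vanishes at $\Phi_t(\bx_0)$, and $\p_2\theta=-n$ at that point.

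For $s=3$, choose $\varphi\ne0$ smooth and supported in $\{1<|\bx|<2\}$. Take $\bu_0=0$ and
\[
\theta_0=\epsilon\sum_{j\ge3}j^{-2}2^{-j}\varphi\big(2^j(\bx-\bx_0)\big).
\]
This function has norm $O(\epsilon)$ in $W^{3,1}\cap H^2\cap C^1$, and its gradient is not H\"older continuous for any exponent. Suppose that Theorem \ref{main} held for $s=3$ with some $\sigma>0$. For $\epsilon$ small and $t\ge1$ we would have $\|\nabla\Phi_t\|_\infty\ls t^{C\epsilon}\le t^{\sigma/2}$. Proposition \ref{wp} would give $\int_0^t\|\bu\|_{C^{1,1/2}}\dd\tau\ls t$, and hence $\|\nabla\Phi_t\|_{C^{1/2}}\ls t^2$. From $\vartheta_0=\bar\vartheta\circ\Phi_t+\theta(t)\circ\Phi_t$ we would get
\[
|\nabla\vartheta_0(\bx)-\nabla\vartheta_0(\bx')|\ls t^2|\bx-\bx'|^{\frac12}+t^{-\frac\sigma2}\qquad\text{for all }t\ge1 .
\]
The choice $t=|\bx-\bx'|^{-1/8}$ shows that $\nabla\theta_0$ is H\"older continuous, a contradiction.

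(ii) The values of $\theta$ are transported along the walls. If they vanish and (D) holds, then $\p_2\theta|_{\p\Omega}$ is constant in time by \eqref{wall}.

(iii) Let $M(y)=\int h_0\dd x$. The identity in the proof of Lemma \ref{quad}, with $\varphi=1$, gives $\int_\Omega\theta_0=-\int_0^1nM\dd y$. So $M\ne0$. Fix $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=1$. For $a>0$ let $r=a\sqrt t$ and $I(\tau,y)=\int h(x,y,\tau)\varphi(x/r)\dd x$. Then $I(0)\to M$ in $L^2_y$ as $t\to\infty$. By \eqref{heq},
\[
\|\p_\tau I\|_{L^2_y}\ls\min\{r^{-\frac12}\|\bu\|_2,\|\bu\|_\infty\},\qquad
\|I\|_{L^2_y}\ls\min\{r^{\frac12}\|\theta\|_2,\,r\|\theta\|_\infty\}.
\]
The first inequality gives $\|I(t)-I(0)\|_{L^2_y}\ls a^{-1/2}$. For large fixed $a$, the second then gives both lower bounds for $\theta$. Since $\|\theta(t)\|_2\ls\int_t^\infty\|u_2\|_2\dd\tau$, the quantity $t^{5/4}\|u_2\|_2$ cannot tend to zero.

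Suppose that $t^{3/4}\|\bu\|_2$ or $t\|\bu\|_\infty$ tends to zero. For fixed $a$ and $0<\eta<1$, the integral of $\|\p_\tau I\|_{L^2_y}$ is $O(a^{-1/2}\eta^{1/4})$ over $[0,\eta t]$ and $o(1)$ over $[\eta t,t]$. So $I(t)\to M$ for every $a$. This forces $\|M\|_{L^2}\ls a^{1/2}$ for every $a>0$, a contradiction.
\hfill$\square$

\subsection{Proof of Theorem \ref{high}}
Constants may now depend on the higher norms of the data. Extend $\theta,u_2$ oddly and $u_1$ evenly in $y$, with period two. By hypothesis, the extension of $U(0)$ belongs to $H^8$. As in \cite{DS}, the linear coupling terms cancel in the $H^8$ energy estimate. The commutators are bounded in $L^2$ by $C(\|\nabla\bu\|_\infty\|U\|_{H^8}+\|\theta\|_\infty\|\nabla\bu\|_{H^8})$. Using the viscous term, we obtain
\[
\frac{\rm d}{{\rm d}t}\|U\|_{H^8}^2\le C(\nu)\big(\|\nabla\bu\|_\infty+\|\theta\|_\infty^2\big)\|U\|_{H^8}^2 .
\]
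By Theorem \ref{main}, if $\epsilon_0$ is small, then $\|U\|_{H^8}\ls t^\epsilon$ for $t\ge1$, where $\epsilon=\frac1{100}$. Define
\[
\G_4=1+\sup_{1\le t\le T}\Big\{t^{\frac14}\|U\|_{H^4}+t^{\frac34}\big(\|\bu\|_{H^5}+\|\p_1\theta\|_{H^2}\big)+t^{\frac54}\big(\|u_2\|_{H^4}+\|R\|_{H^2}\big)\Big\}.
\]
By \eqref{vort} and \eqref{L2a}, $\|\p_1\theta\|_{H^{-2}}\ls t^{-3/4}$. Interpolating between this bound, \eqref{L2a}, the $H^8$ bound and the norms in $\G_4$, we get
\begin{gather*}
\|\theta\|_{H^3}\ls t^{-\frac5{32}+\epsilon},\qquad\|\theta\|_{H^6}\ls t^{-\frac1{16}+\epsilon},\qquad\|\p_1\theta\|_{H^2}\ls t^{-\frac5{12}+\epsilon},\\
\|\bu\|_{H^2}\ls\G_4^{\frac14}t^{-\frac34},\qquad\|\bu\|_{H^4}\ls\G_4^{\frac34}t^{-\frac34},\qquad\|\p_1\theta\|_2\ls\G_4^{\frac12}t^{-\frac34},\\
\|\p_1\theta\|_{H^5}\ls\G_4^{\frac25}t^{-\frac3{10}+\epsilon},\qquad\|u_2\|_{H^5}\ls\G_4^{\frac34}t^{-\frac{15}{16}+\epsilon}.
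\end{gather*}
In particular, $\|\p_1\theta\|_\infty\ls\|\p_1\theta\|_2^{1/2}\|\p_1\theta\|_{H^2}^{1/2}\ls\G_4^{1/4}t^{-7/12+\epsilon}$. Let $Y=H^5\cap L^1_xH^5_y$. The usual product estimates give $\|fg\|_Y\ls\|f\|_{H^5}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^5}$. Applying this to $u_1\p_1\theta$ and $u_2\p_2\theta$, we find
\begin{equation}\label{n1}
\|\bu\cdot\nabla\theta\|_Y\ls\G_4t^{-1-\frac1{20}+\epsilon}.
\end{equation}
Similarly,
\begin{equation}\label{n2}
\begin{split}
\|\mathcal N\|_{H^4}&\ls\|\bu\|_\infty\big(\|\bu\|_{H^5}+\|\p_1\theta\|_{H^5}\big)+\|\bu\|_{H^4}\|\p_1\theta\|_\infty+\|u_2\|_{H^4}\|\theta\|_{H^6}\\
&\ls\G_4t^{-\frac54-\frac1{20}+\epsilon}.
\end{split}
\end{equation}

In the present case $\cL$ is a Fourier multiplier, so Lemma \ref{semi} holds with all Sobolev indices raised by four. Since $\|\cL(\bv,\phi)\|_{H^3}\ls\|\bv\|_{H^5}+\|\phi\|_{H^3}$, we also have
\[
\|\cL e^{t\cL}W\|_{H^3}\ls t^{-\frac12}\jp t^{-\frac12}\|W\|_{H^4}.
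\]
By \eqref{s2}, the symbol of $g\mapsto e^{t\cL}(0,g)$ at the frequency $(\xi,\pi k)$, $k\ge1$, is bounded by $C\min\{1,(\xi^2+k^2)/(\sqrt t|\xi|)\}$. For $|\xi|\ge1$ this is $\ls t^{-1/4}(\xi^2+k^2)^{1/2}$, and its $L^2$ norm over $|\xi|\le1$ is $\ls t^{-1/4}k$. Hence
\[
\|e^{t\cL}(0,g)\|_{H^4}\ls\jp t^{-\frac14}\|g\|_Y .
\]

Apply Duhamel's formula for \eqref{U1} on $[0,t]$ to estimate $\|U\|_{H^4}$. Then apply it on $[t/2,t]$ to estimate $\|\bu\|_{H^5}$, $\|u_2\|_{H^4}$ and $\|R\|_{H^2}\ls\|\cL U\|_{H^3}$. Finally use \eqref{vort} for $\|\p_1\theta\|_{H^2}$. For any $T_1\ge2$, the times $\tau\le T_1$ contribute a constant $C(T_1)$. For $\tau\ge T_1$, the bounds \eqref{n1} and \eqref{n2} contain the spare factor $\tau^{-1/20+\epsilon}$. Thus
\[
\G_4\le C(T_1)+CT_1^{-\frac1{40}}\G_4 .
\]
Taking $T_1$ large bounds $\G_4$ independently of $T$.

The remaining $L^2$ rates follow from $\p_1\omega=\Delta u_2$ and $\p_1^2\theta=-\nu\Delta^2u_2+\p_1R$. The one-dimensional Agmon inequality, summed over the vertical modes, gives $\|f\|_\infty^2\ls\|f\|_{H^2}\|\p_1f\|_2$. With $f=\p_1\theta$ and $f=\p_2\theta$, this gives the $L^\infty$ rates that are not already in Theorem \ref{main}.
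\hfill$\square$

\section{Conclusions}
Every strictly increasing profile \eqref{profile} is asymptotically stable in the infinite strip, for slip and for no-slip walls, with the optimal $L^2$ and $L^\infty$ rates. Within the scale $W^{s,1}$, Theorem \ref{main} holds exactly when $s>3$, and its boundary conditions cannot be relaxed.

Some questions remain open. At $s=3$ we rule out the theorem with an algebraic rate for $\|\nabla\theta\|_{L^\infty}$, but we do not know whether this norm still tends to zero. The best exponent $\sigma$ and the minimal regularity in Theorem \ref{high} are not determined. Finally, the proof uses a scalar stream function and the positivity of $\bar\vartheta'$, so it covers neither three dimensions nor degenerate profiles.

\end{document}
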